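\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[GWP and scattering near the critical regularity]{Global well-posedness and scattering for the defocusing nonlinear Schr\"odinger equation near the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55}
\keywords{Nonlinear Schr\"odinger equation, scattering, low regularity, non-algebraic nonlinearity}

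\begin{abstract}
We prove global well-posedness and scattering in $H^s(\R^d)$, $d\ge3$, for $iu_t+\Delta u=|u|^pu$ with any real intercritical power. If the scaling exponent $s_c$ is at least $\frac12$, it suffices that $s>s_c+\frac{3s_c(1-s_c)}{2+4p+3s_c}$. If $s_c<\frac12$, the threshold lies in $[\frac12,\frac57)$ in every dimension. The earlier thresholds for non-algebraic powers tend to $1$ as $d\to\infty$. The proof smooths the solution in time instead of space, and uses a global weighted $L^2$ estimate for high-frequency waves with the weight $|u|^p$.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{NLS}\tag{NLS}
\begin{cases}
iu_t+\Delta u=F(u):=|u|^pu,\\
u(0)=u_0\in H^s(\R^d),
\end{cases}
\end{equation}
for $d\ge3$ and real $p$ with $\frac4d<p<\frac4{d-2}$. The rescaling $u\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)$ maps solutions to solutions and preserves the norm of $\dot H^{s_c}$, where
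\[
s_c:=\frac d2-\frac2p\in(0,1).
\]
Solutions in $H^1$ conserve the mass $\|u\|_2^2$ and the energy
\[
E(u)=\frac12\|\nabla u\|_2^2+\frac1{p+2}\|u\|_{p+2}^{p+2}.
\]

\subsection{Prior work}

The problem is locally well-posed in $H^s$ for $s_c\le s\le 1$ \cite{CW,Caz}. In $H^1$ all solutions are global and scatter \cite{GV}. The same is expected to hold down to $s_c$, but no conserved quantity controls the $H^s$ norm when $0<s<1$.

In our range, $F$ is a polynomial only for $d=3$, $p=2$, where $s_c=\frac12$. In that case Bourgain \cite{B} obtained global solutions for $s>\frac{11}{13}$. The $I$-method \cite{CKSTT1} and the interaction Morawetz inequality gave scattering for $s>\frac45$ \cite{CKSTT2}, and this was lowered to $\frac57$ by Dodson \cite{D1} and to $\frac{49}{74}$ by Su \cite{Su}. The full range $s>\frac12$ is due to Dodson \cite{D2} for radial data and to Su and Zhao \cite{SZ} in general. Wang \cite{W} reached $s>s_c$ for polynomial nonlinearities on $\R^2$. These arguments expand the energy increment into multilinear terms.

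Much less is known for the other powers. Vi\c{s}an and Zhang \cite{VZ} adapted the $I$-method to them. The best threshold so far is that of Ma, Miao, Song and Zheng \cite{MMSZ}. With $\nu:=\min\{1,p\}$, it is $s_*=\max\{\rho_1,\rho_2\}$, where $\rho_1\in(s_c,1)$ and
\begin{equation}\label{old}
\frac{\rho_1-s_c}{1-\rho_1}=\frac{s_c}{\nu(1-s_c)}\Bigl(\frac{d-3}{\rho_1}-d+6\Bigr),
\qquad
\rho_2=\frac{d-2+\nu s_c}{d-2+\nu}.
\end{equation}
This threshold is close to the energy space. It exceeds $\frac{d-2}{d-1}$, and $1-s_*=O((1-s_c)^2)$ as $s_c\to1$.

\subsection{Main result}

Define
\begin{equation}\label{threshold}
s^\sharp(d,p):=
\begin{cases}
s_c+\dfrac{3s_c(1-s_c)}{2+4p+3s_c},& s_c\ge\frac12,\\[10pt]
\max\Bigl\{\dfrac12,\ \dfrac{2+11s_c+12ps_c}{4+13s_c+4p(1+4s_c)}\Bigr\},& s_c<\frac12.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $d\ge3$, $\frac4d<p<\frac4{d-2}$ and $s^\sharp(d,p)<s<1$. Then \eqref{NLS} is globally well-posed in $H^s(\R^d)$, and
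\[
\|u\|_{L_t^\infty H_x^s(\R\times\R^d)}+\|\la\nabla\ra^su\|_{L_t^2L_x^{\frac{2d}{d-2}}(\R\times\R^d)}\le C(\|u_0\|_{H^s}).
\]
There are unique $u_\pm\in H^s(\R^d)$ with $\|u(t)-e^{it\Delta}u_\pm\|_{H^s}\to0$ as $t\to\pm\infty$.
\end{theorem}

For $d=3$ and $2\le p<4$ the threshold is within $0.066$ of the scaling exponent. For $s_c\le\frac12$ it is below $\frac57$ in all dimensions. It equals $\frac12$ whenever $(2+4p)(1-2s_c)\ge2+5s_c$, which holds in each dimension for $p$ near $\frac4d$. Table~\ref{tab} gives some values.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
$(d,p)$&$(3,\frac32)$&$(3,\frac73)$&$(3,3)$&$(4,\frac43)$&$(5,1)$&$(10,\frac49)$\\[2pt]\hline
$s_c$&0.167&0.643&0.833&0.500&0.500&0.500\\
$s^\sharp$&0.500&0.695&0.859&0.585&0.600&0.642\\
$s_*$ of \cite{MMSZ}&0.583&0.944&0.990&0.879&0.883&0.974
\end{tabular}
\medskip
\caption{Regularity thresholds, rounded to three decimals.}\label{tab}
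\end{table}

In the proof the threshold appears in the form $s^\sharp=\max\{\frac12,1-\frac1\beta\}$, where
\begin{equation}\label{beta}
\beta_1:=\begin{cases}\frac1{1-s_c},&s_c\ge\frac12,\\[3pt] \frac{1+4s_c}{1+s_c},&s_c<\frac12,\end{cases}
\qquad
\beta_2:=1+\beta_1\max\{1,4s_c-1\},
\qquad
\beta:=\beta_1+\frac{\beta_2}{2+4p}.
\end{equation}
In both cases $\beta_1\ge\frac1{1-s_c}$, so $s^\sharp>s_c$. Moreover $s^\sharp<s_*$ for every $(d,p)$.\footnote{If $s_c\ge\frac12$, then $(1-s_c)\beta<1+3s_c\le\frac{1-s_c}{1-\rho_1}$ by \eqref{old}. If $s_c<\frac12$, then $(1-s_c)\beta_1\le\frac54$, so $(1-s_c)\beta\le\frac54+\frac9{4(2+4p)}<d-1\le\frac{1-s_c}{1-\rho_2}$. Also $\rho_2>\frac12$.}

\begin{remark}\label{rem}
Theorem~\ref{main} does not reach the conjectured range $s>s_c$. For $s_c\ge\frac12$, the remaining gap comes only from the limited smoothness of $F$ at the origin. The number $2+4p$ in \eqref{beta} is $4\alpha-2$, where $\alpha=1+p$ is the H\"older exponent of $F$. For the cubic equation any $\alpha>1$ may be used, and our argument then gives a different proof of the theorem of Su and Zhao. For $s_c<\frac12$ there are further losses, and we need $s>\frac12$ for the Morawetz inequality. We do not know whether any of these losses is genuine.
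\end{remark}

\subsection{Idea of the proof}

As in \cite{CKSTT2,VZ,MMSZ}, we combine an almost conserved energy with the interaction Morawetz inequality. Those papers estimate the energy increment on each of many time intervals and add the results. We estimate it once, on the whole line. There are three ingredients.

First, we smooth in time. The modified energy is $E(S_Nu)$, where $S_N$ removes the temporal frequencies beyond $N^2$. One time derivative counts as two space derivatives, but uses only one derivative of $F$. This observation goes back to Kato \cite{K} and Pecher \cite{P} in the local theory. We show that the increment of $E(S_Nu)$ is quadratic in the high temporal frequencies of $u$, measured in $L^2_{t,x}$ with a weight of the type $|u|^p$.

Second, the potential $|u|^p$ has little effect on waves with frequency above $K_0\approx N^{(1-s)\beta_1}$, however long the time interval. That fast waves cross the slow part of the solution only once is the idea behind \cite{SZ}. There it takes the form of bilinear $L^2$ estimates. These control weights quadratic in $u$, whereas $p<2$ for all $d\ge4$. We use instead a $TT^*$ argument of Stein--Tomas type, related to the weighted estimates in \cite{RV,KS}. The oscillation in time of the Schr\"odinger kernel can be exploited because each temporal frequency component of $u$ varies slowly. For $s_c<\frac12$ we also use the local conservation of mass.

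Third, a localized Morawetz inequality splits $\R$ into $J\approx N^{(1-s)\beta_2}$ intervals on which the potential is perturbative at the frequencies below $K_0$. This bounds the differences $u(t+\sigma)-u(t)$, which solve a linear equation. Long-time estimates for such differences also appear in \cite{IS}, for a mass-critical problem.

The frequencies below $K_0$ reach frequency $N$ only through the non-smoothness of $F$. They contribute a relative energy increment of about $J(K_0/N)^{2+4p}$, which is small when $(1-s)\beta<1$.

\subsection*{Organization of the paper}

Section~\ref{s2} contains the notation, the commutator estimates and the linear estimates. In Section~\ref{s3} we deduce Theorem~\ref{main} from an almost conservation law, and then prove that law.

\section{Preliminaries}\label{s2}

We write $X\lesssim Y$ for $X\le CY$, and set $2^*=\frac{2d}{d-2}$, $\la x\ra=(1+|x|^2)^{1/2}$ and $\la f,g\ra=\int f\bar g\,dx$. The symbol $\|\cdot\|_q$ denotes the spatial $L^q$ norm. A bound on a spatial norm of a time-dependent function is uniform in time unless a time is indicated. The letters $H,K,L,N$ denote numbers in $\{1,2,4,\dots\}$, and $\tau$ ranges over $2^\Z$.

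Fix an even $\varphi\in C_c^\infty(\R)$ with $0\le\varphi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The spatial projections are $P_{\le K}=\varphi(|\nabla|/K)$, $P_{>K}=1-P_{\le K}$ and $P_K=P_{\le K}-P_{\le K/2}$.

The real differential $DF$ is the Hessian of $|z|^{p+2}/(p+2)$. Hence, for $z,z',a,b\in\C$,
\begin{equation}\label{DF}
\Re(\bar a\,DF(z)b)=\Re(\bar b\,DF(z)a),\qquad
|DF(z)-DF(z')|\lesssim|z-z'|^\nu(|z|+|z'|)^{p-\nu}.
\end{equation}

For an interval $I$ and $0\le\gamma\le1$, put
\[
\|u\|_{Z^\gamma(I)}=\|\la\nabla\ra^\gamma u\|_{L_t^\infty L_x^2(I\times\R^d)}+\|\la\nabla\ra^\gamma u\|_{L_t^2L_x^{2^*}(I\times\R^d)},
\qquad q_\gamma=\frac{2(d+2)}{d-2\gamma}.
\]
Sobolev embedding gives $\|u\|_{L^{q_\gamma}_{t,x}}\lesssim\|u\|_{Z^\gamma}$. We abbreviate $q_c=q_{s_c}=p(d+2)/2$. By the Strichartz estimates \cite{KT} and the fractional chain rule \cite{ChW}, a solution on $I\ni t_0$ satisfies
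\begin{equation}\label{str}
\|u-e^{i(t-t_0)\Delta}u(t_0)\|_{Z^\gamma(I)}\lesssim\|u\|_{L^{q_c}_{t,x}(I\times\R^d)}^p\|u\|_{Z^\gamma(I)}.
\end{equation}
The corresponding $L^2$ estimate for differences, iterated over subintervals, gives
\begin{equation}\label{lip}
\|u-\tilde u\|_{Z^0(\R)}\le C(B)\|u(0)-\tilde u(0)\|_2
\end{equation}
for global solutions whose $L^{q_c}_{t,x}(\R\times\R^d)$ norms are at most $B$. We also use the following known facts.

\begin{lemma}[\cite{CW,Caz,CFH,GV,TVZ}]\label{known}
$(i)$ Let $s_c<s<1$ and $\|u_0\|_{H^s}\le A$. There is $T_0=T_0(A)>0$ such that \eqref{NLS} has a unique solution in $C_tH_x^s\cap Z^s$ on $[-2T_0,2T_0]$. It depends continuously on $u_0$, and on this interval
$\|u\|_{Z^s}+\|F(u)\|_{L_t^2H_x^{s-1}}\le C(A)$.

$(ii)$ If $u_0\in H^1$, the solution is global and $\|u\|_{Z^1(\R)}\le C(\|u_0\|_{H^1})$.
\end{lemma}

The bound on $F(u)$ in $(i)$ is the chain rule in $L_t^2L_x^{2d/(d+2)}$, together with the embeddings $H^s\subset L^{pd/2}$ and $L^{2d/(d+2)}\subset H^{-1}$.

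The next lemma is a localized form of the interaction Morawetz inequality of \cite{CKSTT2,TVZ}.

\begin{lemma}[Morawetz estimate]\label{mor}
Let $u$ be a global $H^1$ solution and $\mathcal M=\|u_0\|_2^2\sup_t\|u(t)\|_{\dot H^{1/2}}^2$. For every $R>0$,
\[
\int_\R\sup_y\|u(t)\|^4_{L^{\frac{2d}{d-1}}(B(y,R))}\,dt\lesssim R\,\mathcal M .
\]
If $d=3$, then also $\|u\|_{L^4_{t,x}(\R\times\R^3)}^4\lesssim\mathcal M$.
\end{lemma}

\begin{proof}
The last assertion is in \cite{CKSTT2}. For the first, let $a(x)=R\la x/R\ra$, $\rho=|u|^2$ and $j=2\Im(\bar u\nabla u)$. Consider
\[
m(t)=\iint\nabla a(x-y)\cdot j(x)\rho(y)\,dx\,dy.
\]
Since $|\nabla a|\le1$ and $|\nabla^2a|\lesssim|x|^{-1}$, Hardy's inequality and interpolation show that multiplication by $\nabla a(\cdot-y)$ is bounded on $\dot H^{1/2}$. Thus $|m|\lesssim\mathcal M$. The local conservation laws for mass and momentum give
\begin{align*}
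m'={}&\iint\partial_k\partial_la(x-y)\bigl[4\Re(\partial_k\bar u\,\partial_lu)(x)\rho(y)-j_k(x)j_l(y)\bigr]\\
&+\iint\bigl[-\Delta^2a(x-y)\rho(x)+\tfrac{2p}{p+2}\Delta a(x-y)|u(x)|^{p+2}\bigr]\rho(y).
\end{align*}
Write $4\Re(\partial_k\bar u\,\partial_lu)=4\partial_k|u|\,\partial_l|u|+j_kj_l/\rho$. After symmetrizing in $x$ and $y$, the terms containing $j$ are nonnegative, because $a$ is convex. Furthermore $\nabla^2\la x\ra\ge\la x\ra^{-3}\mathrm{Id}$ and
\[
-\Delta^2\la x\ra=(d-1)(d-3)\la x\ra^{-3}+6(d-3)\la x\ra^{-5}+15\la x\ra^{-7}.
\]
Therefore, for every ball $B$ of radius $R$,
\[
Rm'\gtrsim\|u\|_{L^2(B)}^2\bigl(\|\nabla|u|\|_{L^2(B)}^2+R^{-2}\|u\|_{L^2(B)}^2\bigr)
\gtrsim\|u\|_{L^2(B)}^2\|u\|_{L^{2^*}(B)}^2\ge\|u\|^4_{L^{\frac{2d}{d-1}}(B)}.
\]
Take the supremum over $B$ and integrate in time.
\end{proof}

\subsection{Smoothing in time and nonlinear commutator estimates}

In this subsection $u$ is a global $H^1$ solution. Convolutions are in time unless marked otherwise, and $\kappa_H(t)=H^2\kappa(H^2t)$ for a function $\kappa$ on $\R$. Define
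\[
S_H=\varphi(-i\partial_t/H^2),\qquad Q_1=S_1,\qquad Q_H=S_H-S_{H/2}\quad(H\ge2),\qquad u_H=Q_Hu .
\]
Thus $u=\sum_Hu_H$. For $H\ge2$, the temporal frequencies of $u_H$ satisfy $H^2/4\le|\omega|\le2H^2$. Let $k(t)=\la t\ra^{-2}$ and $u_H^*=k_H*|u_H|$. Since $u_H=S_{2H}u_H$ and $k(t+\sigma)\lesssim\la\sigma\ra^2k(t)$,
\begin{equation}\label{peetre}
H^{-2j}|\partial_t^ju_H(t+\sigma)|\lesssim_j u_H^*(t+\sigma)\lesssim\la H^2\sigma\ra^2u_H^*(t),\qquad j\ge0.
\end{equation}
With $\alpha:=1+p$, set
\[
U=\sum_Hu_H^*,\qquad X_L=\sum_H\min\{1,H/L\}^{2\alpha}u_H^*,\qquad
\|z\|_Y=\sup_{\sigma\in\R}\|U(\cdot+\sigma)^{p/2}z\|_{L^2_{t,x}(\R\times\R^d)} .
\]
We have $|u|+|S_Lu|\lesssim U$ and $|u-S_Lu|\lesssim X_L\le U$, and $X_L$ is comparable to $X_{2L}$. The norm of $Y$ is invariant under time translation. Hence $\|u_H^*\|_Y\lesssim\|u_H\|_Y$, and
\begin{equation}\label{pair}
\iint\bigl(U^pX_L+k_L*(U^pX_L)\bigr)|z|\,dx\,dt\lesssim\|X_L\|_Y\|z\|_Y .
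\end{equation}

The following lemma is a pointwise version of classical composition estimates in Besov spaces, for which see \cite{RS}.

\begin{lemma}[Nonlinear commutator]\label{comp}
Let $\kappa$ be a Schwartz function with $\hat\kappa=0$ near the origin, and let $H\ge L$. Then, almost everywhere,
\begin{equation}\label{comp1}
|\kappa_H*F(S_Lu)|\lesssim(L/H)^{2\alpha}U^pX_L,\qquad |(1-S_L)F(S_Lu)|\lesssim U^pX_L .
\end{equation}
Consequently, for $L\ge2$,
\begin{equation}\label{comp2}
|Q_LF(u)|+|S_LF(u)-F(S_Lu)|\lesssim U^pX_L+k_L*(U^pX_L).
\end{equation}
\end{lemma}

\begin{proof}
Fix $(t,x)$ with $0<U<\infty$, and evaluate $U$ and $X_L$ at this point. Put
\[
g(\sigma)=S_Lu(t+H^{-2}\sigma,x),\qquad e=(L/H)^2(X_L/U)^{1/\alpha}\le1.
\]
In this proof, $O(\cdot)$ allows a fixed power of $\la\sigma\ra$. By \eqref{peetre} and H\"older's inequality for sums,
\begin{equation}\label{gj}
g^{(j)}(\sigma)=O\Bigl(\sum_{H'\le L}(H'/H)^{2j}u_{H'}^*\Bigr)=O\bigl(Ue^{\min\{j,\alpha\}}\bigr),\qquad j\ge0.
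\end{equation}
Let $n$ be the largest integer strictly below $\alpha$, and let $T$ be the Taylor polynomial of $g$ of degree $n$ at $0$. Then $g-T=O(Ue^\alpha)$ and $g-g(0)=O(Ue)$.

The derivative $D^nF$ is smooth away from $0$ and homogeneous of degree $\alpha-n\in(0,1]$. It is therefore globally H\"older continuous of that order, and
\begin{align*}
F(g)&=\sum_{j\le n}\frac1{j!}D^jF(g(0))[g-g(0)]^j+O(U^\alpha e^\alpha)\\
&=\sum_{j\le n}\frac1{j!}D^jF(g(0))[T-g(0)]^j+O(U^\alpha e^\alpha).
\end{align*}
The last sum is a polynomial in $\sigma$, and $U^\alpha e^\alpha=(L/H)^{2\alpha}U^pX_L$. Both $\kappa_H*{}$ and $1-S_L$ annihilate polynomials, so \eqref{comp1} follows. For \eqref{comp2}, write $F(u)=F(S_Lu)+[F(u)-F(S_Lu)]$. The bracket is bounded by $CU^pX_L$.
\end{proof}

If $p=2$, then $F(T)$ is itself a polynomial. In that case the lemma holds with any $\alpha>1$, and so does the rest of the proof. This justifies Remark~\ref{rem}.

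\begin{lemma}[Energy increment]\label{flux}
Let $L\ge4$. Let $\chi(t)$ be a real Schwartz function with $|\chi|\le1$ and $\hat\chi$ supported in $[-L^2/2,L^2/2]$. Then
\[
\Bigl|\int_\R\chi(t)\frac d{dt}E(S_Lu(t))\,dt\Bigr|\lesssim L^2\|X_L\|_Y^2 .
\]
\end{lemma}

\begin{proof}
Put $v=S_Lu$, $w=S_{L/4}u$, $h=u-v$ and $\cC=S_LF(u)-F(v)$. The function $v$ is smooth in time with values in $H^1$, and $iv_t+\Delta v=F(v)+\cC$. Hence
\[
\frac d{dt}E(v)=-\Re\la\cC,v_t\ra .
\]
Since $|(v-w)_t|\lesssim L^2X_L$, the contribution of $(v-w)_t$ is controlled by \eqref{comp2} and \eqref{pair}.

We have $S_L(\chi w_t)=\chi w_t$, so the contribution of $w_t$ is $-\int\chi\Re\la F(u)-F(v),w_t\ra\,dt$. By \eqref{DF},
\[
F(u)-F(v)=DF(w)h+O(U^{p-\nu}X_L^{1+\nu}).
\]
Let $e=(X_L/U)^{1/\alpha}\le1$. As in \eqref{gj}, $|w_t|\lesssim L^2Ue$. Because $1+\alpha\nu\ge\alpha$,
\[
U^{p-\nu}X_L^{1+\nu}|w_t|\lesssim L^2U^{p+2}e^{1+\alpha+\alpha\nu}\le L^2U^{p+2}e^{2\alpha}=L^2U^pX_L^2 .
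\]
So the error term is acceptable. By the symmetry of $DF$, the main term is
\[
\int\chi\Re\la DF(w)h,w_t\ra\,dt=\sum_{H>L}\int\chi\Re\la u_H,\partial_tF(w)\ra\,dt .
\]
The temporal frequencies of $\chi u_H$ satisfy $H^2/8\le|\omega|\le3H^2$. We may therefore replace $\partial_tF(w)$ by $H^2\kappa_H*F(w)$, for a fixed $\kappa$ as in Lemma~\ref{comp}. By \eqref{comp1}, the sum is at most a constant times
\[
\sum_{H>L}H^2(L/H)^{2\alpha}\iint|u_H|U^pX_L\lesssim L^2\iint U^pX_L^2 .\qedhere
\]
\end{proof}

\subsection{Weighted estimates for the free evolution}

Let $w(t,x)\ge0$ and $\Omega\subset\R^d$. Denote by $[w]_\Omega$ the best constant in
\[
\|w\,e^{it\Delta}f\|_{L^2_{t,x}}\le[w]_\Omega\|f\|_2,\qquad \operatorname{supp}\hat f\subset\Omega .
\]
It is monotone and subadditive in $w$, and invariant under time translation. The endpoint Strichartz estimate gives
\begin{equation}\label{endpoint}
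[w]_\Omega\lesssim\|w\|_{L_t^\infty L_x^d}.
\end{equation}
Let $\psi$ be smooth and supported in $\{\frac12\le|t|\le2\}$. Let $m(\xi)=m_0((\xi-\xi_0)/K)$, with $m_0$ in a bounded subset of $C_c^\infty(\R^d)$. Define
\[
T_\tau g(t)=\int\psi\Bigl(\frac{t-t'}\tau\Bigr)e^{i(t-t')\Delta}m(D)g(t')\,dt',\qquad
\cN_\tau(w)=\|wT_\tau w\|_{L^2_{t,x}\to L^2_{t,x}} .
\]

\begin{lemma}\label{blocks}
$(i)$ If $\psi=\varphi-\varphi(2\,\cdot)$ and $m\ge1_\Omega$, then $[w]_\Omega^2\le\sum_\tau\cN_\tau(w)$. If $m$ is supported in $\Omega$, then $\cN_\tau(w)\lesssim[w]_\Omega^2$ for any $\psi$.

$(ii)$ For $1\le r<\infty$,
\begin{equation}\label{disp}
\cN_\tau(w)\lesssim\tau^{-\frac d{2r}}\sup_{|I|=\tau}\int_I\|w(t)\|_{2r}^2\,dt .
\end{equation}
If $\tau\ge K^{-2}$, then
\begin{equation}\label{loc}
\cN_\tau(w)\lesssim\tau^{-\frac d{2r}}\sup_{|I|=\tau,\ y\in\R^d}\int_I\|w(t)\|_{L^{2r}(B(y+2t\xi_0,K\tau))}^2\,dt .
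\end{equation}

$(iii)$ Suppose that $\xi_0=0$, that $m_0$ is radial and supported in $\{\frac14\le|\xi|\le4\}$, and that $\tau\ge K^{-2}$. For $1\le r<\infty$,
\begin{equation}\label{osc}
\cN_\tau(w)\lesssim\Bigl(K^{-1}\tau^{r-\frac{d+1}2}\sup_{|I|=\tau}\int\sup_{t\in I}w(t,x)^{2r}\,dx\Bigr)^{1/r}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion in $(i)$ is the $TT^*$ identity for $we^{it\Delta}m(D)^{1/2}$. For the second, write $\psi((t-t')/\tau)$ as an integrable superposition of the products $e^{i\omega t}e^{-i\omega t'}$. Each resulting operator factors through $L^2(\R^d)$.

For $(ii)$ and $(iii)$, divide $\R$ into intervals of length $\tau$. Under $T_\tau$ each interval interacts with boundedly many others, so it suffices to treat one pair. Let $\frac1\varrho=\frac12-\frac1{2r}$. The dispersive estimate from $L^{\varrho'}$ to $L^\varrho$, H\"older's inequality in $x$ and Cauchy--Schwarz in time give \eqref{disp}.

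For $|t|\sim\tau\ge K^{-2}$, the dispersive estimate and integration by parts bound the kernel of $e^{it\Delta}m(D)$ by
\[
C_\ell\,\tau^{-d/2}\Bigl\la\frac{x-2t\xi_0}{K\tau}\Bigr\ra^{-\ell}\qquad\text{for every }\ell .
\]
Tile $\R^d$ by cubes $C_j$, $j\in\Z^d$, of side $K\tau$. By interpolation with the $L^2$ bound, $e^{i(t-t')\Delta}m(D)$ maps $L^{\varrho'}(C_k+2t'\xi_0)$ to $L^\varrho(C_j+2t\xi_0)$ with norm $O(\tau^{-d/2r}\la j-k\ra^{-d-1})$. Argue as before on each pair of cubes and sum by Schur's test. This gives \eqref{loc}.

For $(iii)$, let $\mathcal K(t,x)$ be the convolution kernel of $T_\tau$. We claim that
\begin{equation}\label{kernel}
\Bigl|\int e^{-it\omega}\mathcal K(t,x)\,dt\Bigr|\lesssim K^{d-2}(K^2\tau)^{-\frac{d-1}2}=K^{-1}\tau^{-\frac{d-1}2}
\end{equation}
uniformly in $\omega$ and $x$. If $|x|\le cK\tau$ with $c$ small, the phase $x\cdot\xi-t|\xi|^2$ is nonstationary. Then $|\mathcal K|\lesssim_\ell K^d(K^2\tau)^{-\ell}$, which suffices. Otherwise, note that the integral is a constant multiple of
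\[
\int\tau\hat\psi\bigl(\tau(\omega+|\xi|^2)\bigr)e^{ix\cdot\xi}m(\xi)\,d\xi .
\]
In polar coordinates, the decay of the Fourier transform of the measure on the sphere bounds this by $CK^{d-2}(K|x|)^{-(d-1)/2}$. This proves \eqref{kernel}.

By Plancherel in $t$, the operator $T_\tau:L_x^1L_t^2\to L_x^\infty L_t^2$ has norm $O(K^{-1}\tau^{-(d-1)/2})$. Its norm on $L^2_{t,x}$ is $O(\tau)$. Hence its norm from $L_x^{\varrho'}L_t^2$ to $L_x^\varrho L_t^2$ is $O((K^{-1}\tau^{r-(d+1)/2})^{1/r})$. H\"older's inequality now gives \eqref{osc}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s3}

From now on $s^\sharp<s<1$. Thus $s>\max\{s_c,\frac12\}$ and $(1-s)\beta<1$.

\subsection{Global well-posedness}

For a global $H^1$ solution, define
\[
\Gamma_N(u)=\sup_{L\ge N}\ L^{-2(1-s)}\sup_{t\in\R}\Bigl[E(S_Lu(t))+L^2\|u(t)-S_Lu(t)\|_2^2\Bigr].
\]
The almost conservation law takes the following form.

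\begin{proposition}\label{ac}
For every $A\ge1$ there are $C_0$ and $N$, depending only on $d,p,s,A$, with the following property. If $u_0\in H^1$, $\|u_0\|_{H^s}\le A$ and $\Gamma_N(u)\le2C_0$, then
\[
\Gamma_N(u)\le C_0,\qquad \|u\|_{L^{p+2}_{t,x}(\R\times\R^d)}\le C(A).
\]
\end{proposition}

Since $S_L$ is not causal, we run the continuity argument in the amplitude of the data. Let $u_0\in H^1$ with $\|u_0\|_{H^s}\le A$. For $0\le\lambda\le1$, let $u^\lambda$ be the solution with data $\lambda u_0$. We check that $\Gamma_N(u^\lambda)$ is continuous in $\lambda$. In this check, constants may depend on $\|u_0\|_{H^1}$.

The solutions are bounded in $L_t^\infty H^1$, and their time derivatives are bounded in $L_t^\infty H^{-1}$. Hence $\|u^\lambda(t+\sigma)-u^\lambda(t)\|_2\lesssim|\sigma|^{1/2}$. So the bracket in $\Gamma_N$ is bounded uniformly in $L$, $t$ and $\lambda$, and it suffices to treat a fixed $L$. By Lemma~\ref{known}$(ii)$, \eqref{lip} and interpolation, $\lambda\mapsto u^\lambda$ is continuous into $L_t^\infty(L^2\cap L^{p+2})$. Thus $\lambda\mapsto F(u^\lambda)$ is continuous into $L_t^\infty H^{-1}$. The identity
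\[
\Delta S_Lu^\lambda=S_LF(u^\lambda)-i\partial_tS_Lu^\lambda
\]
now shows that $\lambda\mapsto S_Lu^\lambda$ is continuous into $L_t^\infty H^1$, as required.

Since $\Gamma_N(u^0)=0$, Proposition~\ref{ac} yields $\Gamma_N(u)\le C_0$ for $u=u^1$. In particular, $\|P_{>L}u\|_2\lesssim_AL^{-s}$ for $L\ge N$. Fix $\gamma\in(s_c,s)$. With mass conservation we obtain
\[
\|u\|_{L_t^\infty H^\gamma}+\|u\|_{L_{t,x}^{p+2}}\le C(A).
\]
Divide $\R$ into $C(A,\eta)$ intervals $I$ on which the $L^{p+2}_{t,x}$ norm is at most $\eta$. Since $p+2<q_c<q_\gamma$, interpolation and \eqref{str} give, for some $\vartheta\in(0,1)$,
\[
\|u\|_{Z^\gamma(I)}\lesssim C(A)+\eta^{p\vartheta}\|u\|_{Z^\gamma(I)}^{1+p(1-\vartheta)} .
\]
For $\eta=\eta(A)$ small, a continuity argument bounds $\|u\|_{Z^\gamma(I)}$. Summing over $I$ bounds the global $L^{q_c}_{t,x}$ norm. Then \eqref{str} with exponent $s$, iterated over subintervals, gives
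\begin{equation}\label{global}
\|u\|_{L^{q_c}_{t,x}(\R\times\R^d)}+\|u\|_{Z^s(\R)}\le C(A).
\end{equation}

For general $u_0\in H^s$, apply \eqref{global} to the data $P_{\le K}u_0$. By \eqref{lip}, the solutions converge in $Z^0(\R)$ as $K\to\infty$. The limit solves \eqref{NLS} and obeys \eqref{global}, and it belongs to $C_tH^s$ by the Strichartz estimates. Uniqueness and continuous dependence follow from Lemma~\ref{known}$(i)$.

\subsection{Scattering}

By \eqref{str} and \eqref{global},
\[
\|e^{-it\Delta}u(t)-e^{-it'\Delta}u(t')\|_{H^s}\lesssim\|u\|_{L^{q_c}_{t,x}([t',t]\times\R^d)}^p\|u\|_{Z^s(\R)} .
\]
The right side tends to $0$ as $t,t'\to+\infty$, and also as $t,t'\to-\infty$. The two limits of $e^{-it\Delta}u(t)$ are the scattering states $u_\pm$. It remains to prove Proposition~\ref{ac}.

\subsection{Proof of Proposition~\ref{ac}}

Assume the hypotheses of the proposition. The constant $C_0$ will be chosen in Step 3 below, in terms of $d,p,s,A$ only, and $N$ is then taken large. Implicit constants may depend on $d,p,s,A,C_0$, but not on $N$ or $\|u_0\|_{H^1}$.

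Choose $\alpha'\in(1,\alpha)$ and $\eps>0$ such that
\begin{equation}\label{choice}
(1-s)\beta_2+6\eps<(4\alpha'-2)\bigl(1-(1-s)\beta_1-\eps\bigr).
\end{equation}
This is possible because, for $\alpha'=\alpha$ and $\eps=0$, the inequality reads $(1-s)\beta<1$. Let $K_0$ be the least dyadic number not below $N^{(1-s)\beta_1+\eps}$, so that $8K_0\le N$ for large $N$. Put
\[
J=N^{(1-s)\beta_2+6\eps},\qquad b_H=H^{-1}\max\{N,H\}^{1-s}.
\]
Note that $Hb_H$ is nondecreasing and $H^sb_H$ is nonincreasing.

\begin{lemma}\label{basic}
For all $H$ and all $t,\sigma\in\R$,
\begin{gather}
\|\nabla u_H\|_2^2+\|u_H\|_{p+2}^{p+2}\lesssim H^2b_H^2,\qquad \|u_H\|_2+\|P_{>H}u\|_2\lesssim b_H,\label{b1}\\
\|u(t+\sigma)-u(t)\|_2\lesssim\la H^2\sigma\ra b_H,\qquad \|u\|_{\dot H^{1/2}}^2\lesssim N^{1-s}.\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{b1} follows from $\Gamma_N(u)\le2C_0$, since $S_H=S_HS_N$ for $H<N$. The hypothesis also gives the bound on $P_{>H}u$, and the bound on $\|u_H\|_2$ for $H>N$.

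Let $\mu=N^{1-s}$, $v=S_Nu$ and $h=u-v$. Interpolating and summing over $H>N$, we get
\[
\|h\|_{\dot H^\gamma}\lesssim N^{\gamma-s},\qquad0\le\gamma<s.
\]
Since $s>\frac12$ and $\|v\|_{\dot H^{1/2}}^2\lesssim\mu$, the last bound in \eqref{b2} follows.

To bound $\|u_H\|_2$ for $H\le N$, consider $y=P_{\le N}u$. Because $s>s_c$,
\begin{equation}\label{sub}
N^{\frac d2-\frac d{p+2}-s}\le\mu^{\frac2{p+2}} .
\end{equation}
Bernstein's inequality therefore gives $\|\nabla y\|_2^2+\|y\|_{p+2}^{p+2}\lesssim\mu^2$. Let $q=\max\{2,p+1\}$. Then $\frac d2-\frac dq<s$. Indeed, $q\le pd/2$ unless $d=3$ and $p<2$, and in that case $\frac d2-\frac dq<\frac12$. So $\|h\|_q\lesssim N^{d/2-d/q-s}$.

Split $F(u)$ into two terms bounded by $C|v|^{p+1}$ and $C|h|^{p+1}$. Apply Bernstein's inequality from $L^{q/(p+1)}$ to the second term, and use \eqref{sub}. We obtain
\[
\|P_{\le N}F(u)\|_{\frac{p+2}{p+1}}\lesssim\mu^{\frac{2(p+1)}{p+2}} .
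\]
Pairing $y_t=i\Delta y-iP_{\le N}F(u)$ with $y(t+\sigma)-y(t)$ and integrating gives $\|y(t+\sigma)-y(t)\|_2^2\lesssim|\sigma|\mu^2$. Hence
\[
\|u(t+\sigma)-u(t)\|_2\lesssim\mu(|\sigma|^{1/2}+N^{-1}).
\]
The kernel of $Q_H$ has mean zero for $H\ge2$, so $\|u_H\|_2\lesssim\mu/H$ for $2\le H\le N$. The case $H=1$ is mass conservation. Finally,
\[
\|u(t+\sigma)-u(t)\|_2\lesssim\sum_{H'}\min\{1,H'^2|\sigma|\}\,b_{H'}\lesssim\la H^2\sigma\ra b_H .\qedhere
\]
\end{proof}

The main linear estimate is stated next and proved in Section~\ref{sw}. We write $\mathcal D_{t_0}G(t)=\int_{t_0}^te^{i(t-t')\Delta}G(t')\,dt'$.

\begin{proposition}\label{weighted}
There is $c=c(d,p,s)>0$ such that the following holds with $\theta=N^{-c}$ and $N$ large. Let $\cU$ be a sum of at most three time translates of $U$, and let $W=\cU^{p/2}$.

$(i)$ For $\Pi=P_{>K_0}$, $I=\R$ and every $t_0\in I$,
\begin{equation}\label{west}
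\|We^{it\Delta}\Pi f\|_{L^2(I\times\R^d)}\le\theta\|f\|_2,\qquad
\|W\Pi\,\mathcal D_{t_0}(Wg)\|_{L^2(I\times\R^d)}\le\theta\|g\|_{L^2(I\times\R^d)} .
\end{equation}

$(ii)$ There is a partition of $\R$ into $O(J)$ intervals $I$ on each of which \eqref{west} holds for $\Pi=P_{\le K_0}$ and every $t_0\in I$.

$(iii)$ If $\hat f$ is supported in $\{|\xi|\le2K_0\}$, then $\|W(t)f\|_2^2\le\theta K_0^2\|f\|_2^2$ for all $t$.
\end{proposition}

\noindent\textbf{Step 1: A bound at every frequency.}
Let $z=u(\cdot+\sigma)-u$. Given $\sigma'$, take $\cU=U+U(\cdot+\sigma)+U(\cdot+\sigma')$. Then $|(i\partial_t+\Delta)z|\lesssim W^2|z|$. On each interval $I$ from $(ii)$, Duhamel's formula and $(i)$, $(ii)$ give
\[
\|Wz\|_{L^2(I\times\R^d)}\lesssim\theta\|z\|_{L_t^\infty L_x^2}+\theta\|Wz\|_{L^2(I\times\R^d)} .
\]
The left side is finite, since $z\in L_t^2L_x^{2^*}$ and $W\in L_t^\infty L_x^d$ by \eqref{b1}. Absorb the last term, square and sum over $I$. This gives $\|z\|_Y\lesssim J^{1/2}\|z\|_{L_t^\infty L_x^2}$.

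The same argument applies to $z=u$. In particular,
\begin{equation}\label{Lp2}
\iint|u|^{p+2}\,dx\,dt\lesssim\|u\|_Y^2\lesssim J,
\end{equation}
which is the second conclusion of the proposition. For $H\ge2$, the function $u_H$ is an average of the differences $u(\cdot+\sigma)-u$ against a Schwartz kernel at scale $H^{-2}$. So \eqref{b2}, together with \eqref{Lp2} for $H=1$, yields
\begin{equation}\label{crude}
a_H:=\|u_H\|_Y\lesssim J^{1/2}b_H\qquad\text{for all }H .
\end{equation}

\medskip
\noindent\textbf{Step 2: The high frequencies.}
Put $K_1=8K_0$ and $x_H=\sum_{H'}\min\{1,H'/H\}^{2\alpha}a_{H'}$, so that $\|X_H\|_Y\lesssim x_H$. We claim that
\begin{equation}\label{rec}
a_H\lesssim\theta(b_H+x_H),\qquad H\ge K_1 .
\end{equation}
We have $(i\partial_t+\Delta)u_H=G:=Q_HF(u)$. By the proof of Lemma~\ref{comp}, $G=G_0+Q_HG_1$ with $|G_0|+|G_1|\lesssim U^pX_H$. Thus $G$ is an integrable superposition of time translates of functions bounded by $CU^pX_H$. Each translate has the form $Wg$ with $\|g\|_{L^2_{t,x}}\lesssim x_H$, provided that $\cU$ includes the corresponding translate of $U$. Duhamel's formula from time $0$, Minkowski's inequality and $(i)$ give
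\[
\|P_{>K_0}u_H\|_Y\lesssim\theta(b_H+x_H).
\]

The function $y(t)=e^{-it\Delta}P_{\le K_0}u_H(t)$ has temporal frequencies of size at least $H^2/4-4K_0^2\ge2K_0^2$. Hence $y=(1-S_{K_0})y$. Integrating by parts, we find a fixed $\kappa\in L^1(\R)$ such that $y(t)=\int\kappa(K_0^2\sigma)y'(t-\sigma)\,d\sigma$. That is,
\[
P_{\le K_0}u_H(t)=-i\int\kappa(K_0^2\sigma)e^{i\sigma\Delta}P_{\le K_0}G(t-\sigma)\,d\sigma .
\]
By $(iii)$, the operator $W(t)e^{i\sigma\Delta}P_{\le K_0}W(t')$ has norm at most $\theta K_0^2$ on $L^2$. Therefore $\|P_{\le K_0}u_H\|_Y\lesssim\theta x_H$, and \eqref{rec} follows.

For $H\ge K_1$, define
\[
e_H=\theta b_H+J^{1/2}b_{K_1}(K_1/H)^{2\alpha'},\qquad\Lambda=\sup_{H\ge K_1}a_H/e_H .
\]
By \eqref{crude}, $\Lambda$ is finite. In the sum defining $x_H$, use \eqref{crude} for $H'<K_1$ and $a_{H'}\le\Lambda e_{H'}$ otherwise. Since $1<\alpha'<\alpha$, the resulting sums are geometric, and $x_H\lesssim(1+\Lambda)e_H$. Now \eqref{rec} gives $\Lambda\lesssim1+\theta(1+\Lambda)$, so $\Lambda\lesssim1$.

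For $H\ge N$ we have $b_H=H^{-s}$ and $b_{K_1}\le(H/K_1)b_H$. By \eqref{choice}, there is $c'>0$ such that
\begin{equation}\label{small}
x_H\lesssim\bigl(\theta+J^{1/2}(K_1/N)^{2\alpha'-1}\bigr)H^{-s}\lesssim N^{-c'}H^{-s},\qquad H\ge N .
\end{equation}

\medskip
\noindent\textbf{Step 3: Initial bounds and conclusion.}
Let $T_0$ be as in Lemma~\ref{known}$(i)$. We show that, for $L\ge N$ and $|t|\le T_0/2$,
\begin{equation}\label{init}
E(S_Lu(t))+L^2\|u_L(t)\|_2^2\le C_1L^{2(1-s)},
\end{equation}
where $C_1=C_1(d,p,s,A)$ does not depend on $C_0$.

Take $\zeta\in C_c^\infty((-2T_0,2T_0))$ equal to $1$ on $[-T_0,T_0]$, and let $\tilde u=\zeta(t)u$. Then $\tilde u$ is bounded in $L_t^\infty H^s$, and $\tilde G=(i\partial_t+\Delta)\tilde u$ is bounded in $L_t^2H^{s-1}$. Both bounds depend only on $d,p,s,A$, and so do the constants in the next two displays. The operators $S_L$ and $Q_L$ map $L_t^2$ to $L_t^\infty$ with norm $O(L)$. Using the equation to express $\Delta\tilde u$ in the first line and $\partial_t\tilde u$ in the second, we get
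\begin{align*}
\|\nabla P_{>L}S_L\tilde u\|_2&\lesssim L^2\|P_{>L}\tilde u\|_{L_t^\infty\dot H^{-1}}+L\|P_{>L}\tilde G\|_{L_t^2\dot H^{-1}}\lesssim L^{1-s},\\
L^2\|P_{\le L}Q_L\tilde u\|_2&\lesssim\|\Delta P_{\le L}\tilde u\|_{L_t^\infty L^2}+L\|P_{\le L}\tilde G\|_{L^2_{t,x}}\lesssim L^{2-s}.
\end{align*}
The complementary spatial frequencies are handled directly by the $H^s$ bound. Thus
\[
\|\nabla S_L\tilde u\|_2+L\|Q_L\tilde u\|_2\lesssim L^{1-s},\qquad\|S_L\tilde u\|_{H^s}\lesssim1.
\]

For $|t|\le T_0/2$, both $S_L(u-\tilde u)(t)$ and $Q_L(u-\tilde u)(t)$ have the form $\int\Psi(t')u(t')\,dt'$ with $\|\Psi\|_{W^{1,1}}\lesssim L^{-10}$. Decompose $u=\sum u_H$ and integrate by parts once for $H\ge2$. By \eqref{b1}, the $H^1$ norm of this integral is at most a constant times
\[
L^{-10}\sum_HH^{-2}\max\{N,H\}^{1-s}\lesssim L^{-9}.
\]
This is negligible once $N$ is large in terms of $C_0$. Since $\|f\|_{p+2}^{p+2}\lesssim\|\nabla f\|_2^2\|f\|_{pd/2}^p$ and $H^s\subset L^{pd/2}$, we obtain \eqref{init}.

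For $H\ge N$ we have $\frac d{dt}\|u_H\|_2^2=2\Im\la Q_HF(u),u_H\ra$. By \eqref{comp2}, \eqref{pair}, \eqref{small} and \eqref{init},
\begin{equation}\label{end1}
\sup_t\|u_H(t)\|_2^2\le\|u_H(0)\|_2^2+Cx_H^2\le(C_1+1)H^{-2s}.
\end{equation}

Next fix an even Schwartz function $\eta\ge0$ with $\int\eta=1$, positive on $[-1,1]$, and with $\hat\eta$ supported in $[-\frac12,\frac12]$. For $L\ge N$, let $\bar E_L=\eta_L*E(S_Lu)$. By \eqref{init}, the hypothesis on $\Gamma_N$ and the decay of $\eta$,
\[
\bar E_L(0)\le(C_1+1)L^{2(1-s)}.
\]
The difference $\bar E_L(T)-\bar E_L(0)$ is, up to sign, the integral in Lemma~\ref{flux}, with $\chi$ the convolution of $\eta_L$ and the indicator of the interval between $0$ and $T$. By that lemma and \eqref{small},
\[
\sup_T\bar E_L(T)\le(C_1+2)L^{2(1-s)}.
\]
Finally $S_Lu=S_{2L}S_Lu$. Jensen's inequality and the positivity of $\eta$ on $[-1,1]$ therefore give $\sup_tE(S_Lu(t))\le C(p)\sup_T\bar E_L(T)$. Summing the square roots of \eqref{end1} over $H>L$, we conclude that
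\[
\Gamma_N(u)\le C(p,s)(C_1+2).
\]
We take the right side as $C_0$. This proves Proposition~\ref{ac}, assuming Proposition~\ref{weighted}.

\subsection{Proof of Proposition~\ref{weighted}}\label{sw}

Fix a spatial frequency $K\ge K_0$, and put
\[
L=\max\{N,K\},\qquad\mu=L^{1-s},\qquad\delta=\mu^{\beta_1}/K\le L^{-\eps}.
\]
Call a quantity \emph{small} if it is $O(L^{-c})$ for some $c=c(d,p,s)>0$. A small quantity remains small after multiplication by a power of $\log L$. Since $\beta_1\ge\frac1{1-s_c}$, the number $\mu K^{s_c-1}$ is small.

Write $U=U_{\le K}+U_{>K}$ according to whether $H\le K$ or $H>K$, and split $\cU$ in the same way. By \eqref{b1} and the Gagliardo--Nirenberg inequality,
\begin{equation}\label{high}
\|U_{>K}\|_{pd/2}\lesssim\sum_{H>K}H^{s_c}b_H\lesssim\mu K^{s_c-1}.
\end{equation}
For $H\le K$, the function $f=u_H^*$ satisfies
\begin{equation}\label{piece}
\|f\|_2\lesssim\min\{1,\mu/H\},\qquad\|f\|_{p+2}^{p+2}\lesssim\mu^2,\qquad f(t+\sigma)\lesssim\la H^2\sigma\ra^2f(t).
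\end{equation}

\noindent\textbf{Step 1: Short and long times.}
Let $m=m_0(\cdot/K)$ be supported in $\{|\xi|\le4K\}$. Suppose that $w\le f^{p/2}$, where $f$ is $\cU$ or a function satisfying \eqref{piece}. We claim that, for a large fixed $C_2$,
\begin{equation}\label{ends}
\sum_{\tau\le K^{-2}}\cN_\tau(w)+\sum_{\tau\ge L^{C_2}}\cN_\tau(w)\quad\text{is small.}
\end{equation}
Let $\hat g$ be supported in $\{|\xi|\le4K\}$, with $\|g\|_2=1$. For $f=\cU$, the inequalities of H\"older and Bernstein give
\begin{align*}
\|w(t)g\|_2^2&\lesssim\|\cU_{\le K}\|_{p+2}^p\|g\|_{p+2}^2+\|\cU_{>K}\|_{pd/2}^p\|g\|_{2^*}^2\\
&\lesssim K^2\Bigl[(\log L)^p(\mu K^{s_c-1})^{\frac{2p}{p+2}}+(\mu K^{s_c-1})^p\Bigr].
\end{align*}
The bracket is small, and the same bound holds when $f$ satisfies \eqref{piece}. This proves $(iii)$. It also bounds $\cN_\tau(w)$ by $\tau K^2$ times a small quantity, which handles the first sum in \eqref{ends}.

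For the second sum, let $q=\max\{2,p\}$ and $r=q/p$, so that $1\le r<d/2$. By \eqref{b1} or \eqref{piece}, $\|f\|_q\lesssim L$. Then \eqref{disp} gives $\cN_\tau(w)\lesssim\tau^{1-d/2r}L^p$, and \eqref{ends} follows.

Only $O(\log L)$ scales $\tau$ remain. By Lemma~\ref{blocks}$(i)$, we can now reduce the proposition to two statements.
\begin{itemize}
\item[(a)] For $K>K_0$ and $\Omega=\{K/2\le|\xi|\le2K\}$, the number $[W]_\Omega$ is small.
\item[(b)] For $K=K_0$ and $\Omega=\{|\xi|\le2K_0\}$, there is a partition of $\R$ into $O(J)$ intervals $I$ such that each $[W1_I]_\Omega$ is small.
\end{itemize}
Indeed, take $m$ to be the symbol of $P_K$ in case (a) and of $P_{\le K_0}$ in case (b). On either side of $t_0$, the operator $m(D)\mathcal D_{t_0}$ is a restriction of $\pm\sum_\tau T_\tau$, with $\psi$ supported on a half-line. Each remaining scale is small by (a) or (b), and the other scales are covered by \eqref{ends}. For $(i)$, we then sum the bounds $\max\{N,K\}^{-c}$ over $K>K_0$.

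\medskip
\noindent\textbf{Step 2: Proof of (a).}
By \eqref{endpoint} and \eqref{high}, $[U_{>K}^{p/2}]_\Omega$ is small. There are $O(\log L)$ frequencies $H\le K$. It therefore suffices to show that $[(u_H^*)^{p/2}]_\Omega$ is small for each of them. We use Lemma~\ref{blocks}$(i)$ with a radial $m\ge1_\Omega$ supported in $\{K/4\le|\xi|\le4K\}$. By \eqref{ends}, we need only bound $\cN_\tau$ for each $\tau\ge K^{-2}$.

Let $f$ satisfy \eqref{piece}. Let $q=p+2-p\vartheta$, where $0\le\vartheta\le\min\{1,2/p\}$, so that $r=q/p\ge1$. H\"older's inequality gives $\|f\|_q^q\lesssim\mu^2H^{-2\vartheta}$. Since $f$ varies slowly at scale $H^{-2}$,
\[
\int\sup_{t\in I}f^q\,dx\lesssim\la\tau H^2\ra\mu^2H^{-2\vartheta}\qquad\text{for }|I|=\tau .
\]
We have $r-\frac{d+1}2=\frac12-s_c-\vartheta$, so \eqref{osc} gives
\[
\cN_\tau(f^{p/2})^r\lesssim\mu^2K^{-1}\tau^{\frac12-s_c}(\tau H^2)^{-\vartheta}\la\tau H^2\ra .
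\]
Choose $\vartheta=0$ if $\tau H^2\le1$, and $\vartheta=\min\{1,2/p\}$ otherwise. If $p>2$, then $d=3$ and $1-\frac2p=s_c-\frac12$. We obtain
\begin{equation}\label{key}
\cN_\tau(f^{p/2})^r\lesssim
\begin{cases}
\mu^2K^{-1}\tau^{\frac12-s_c},&\tau H^2\le1\ \text{ or }\ p\le2,\\
\mu^2K^{-1}H^{2s_c-1},&\tau H^2>1\ \text{ and }\ p>2.
\end{cases}
\end{equation}
If $s_c\ge\frac12$, both expressions are at most $(\mu K^{s_c-1})^2$, because $\tau\ge K^{-2}$ and $H\le K$. This proves (a) for $s_c\ge\frac12$.

Now let $s_c<\frac12$, so that $p<2$. Put $\tau_0=\mu^{-2/(1+s_c)}$. For $\tau\le\tau_0$, the right side of \eqref{key} is at most $\delta$. To treat $\tau>\tau_0$, let $K'$ be the least dyadic number not below $(\mu^2K)^{1/3}$. Then
\begin{equation}\label{Kprime}
\mu\le K'\ll K,\qquad\tau_0K'^2\ge1,\qquad
\tau_0^{-s_c}\frac{\mu^2}{K'^2}\sim\tau_0^{-s_c}\frac{K'}K\sim\delta^{2/3}.
\end{equation}
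With $\ell(x)=K'^d\la K'x\ra^{-d-1}$, we have $u_H^*\lesssim f_1+f_2$, where
\[
f_1=\ell*_xu_H^*,\qquad f_2=k_H*|P_{>K'}u_H| .
\]
Both functions satisfy \eqref{piece}, so the scales $\tau\le\tau_0$ are already controlled for each of them. Let $\tau>\tau_0$. By \eqref{b1}, $\|f_2\|_2\lesssim\mu/K'$. Hence \eqref{disp} with $r=2/p$ gives
\[
\cN_\tau(f_2^{p/2})\lesssim(\tau^{-s_c}\mu^2/K'^2)^{p/2}\lesssim\delta^{p/3}.
\]

It remains to treat $f_1$. It satisfies $f_1(t,x+y)\lesssim\la K'y\ra^{d+1}f_1(t,x)$. Convolve $f_1^{p/2}$ in $x$ with a nonnegative Schwartz function of integral one at scale $1/K'$, with Fourier support in $\{|\xi|\le K'\}$. The result $w$ is pointwise comparable to $f_1^{p/2}$, so $\cN_\tau(w)\sim\cN_\tau(f_1^{p/2})$.

Decompose $m$ smoothly into pieces adapted to cubes of side $K'$, with centers $|\xi_0|\sim K$. Multiplication by $w$ moves frequencies by at most $K'$. The corresponding operators $wT_\tau w$ are therefore almost orthogonal, and it suffices to estimate one of them. Apply \eqref{loc} with $K'$ in place of $K$ and $r=2/p$, and use H\"older's inequality in time. This gives
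\begin{equation}\label{tube}
\cN_\tau(w)\lesssim\sup_{\mathcal T}\Bigl(\tau^{-s_c-1}\iint_{\mathcal T}f_1^2\,dx\,dt\Bigr)^{p/2}.
\end{equation}
Here $\mathcal T$ ranges over the tubes $\{t\in I,\ |x-y-2t\xi_0|\le R\}$, with $|I|=\tau$, $R=K'\tau$, $y\in\R^d$ and $|\xi_0|\sim K$. By Jensen's inequality, $f_1^2$ is bounded by a constant times an average of spacetime translates of $|u|^2$. We may thus replace $f_1$ by $u$ in \eqref{tube}.

Let $\phi$ be nondecreasing, with $\phi'\in C_c^\infty(\R)$ and $\phi'\ge1$ on $[-1,1]$. Put $e=\xi_0/|\xi_0|$, and evaluate $\phi$ and $\phi'$ at $e\cdot(x-y-2t\xi_0)/R$. Local conservation of mass gives
\[
R\frac d{dt}\int\phi|u|^2\,dx=-2|\xi_0|\int\phi'|u|^2\,dx+2\int\phi'\Im(\bar u\,e\cdot\nabla u)\,dx .
\]
By \eqref{b2} and \eqref{Kprime}, the last integral is at most a constant times
\[
\|\phi'u\|_{\dot H^{1/2}}\|u\|_{\dot H^{1/2}}\lesssim\|u\|_{\dot H^{1/2}}^2+R^{-1}\|u\|_2^2\lesssim K' .
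\]
Integrating over $I$ yields $\iint_{\mathcal T}|u|^2\lesssim(R+\tau K')/K\lesssim\tau K'/K$. Now \eqref{tube} and \eqref{Kprime} give $\cN_\tau(w)\lesssim\delta^{p/3}$. This completes the proof of (a).

\medskip
\noindent\textbf{Step 3: Proof of (b).}
Here $K=K_0$, $L=N$ and $\mu=N^{1-s}$. The part $\cU_{>K_0}$ is again handled by \eqref{endpoint} and \eqref{high}. Let $f=\cU_{\le K_0}$, and take $m\ge1_\Omega$ supported in $\{|\xi|\le4K_0\}$. The function $f$ is bounded by a sum of $O(\log N)$ time averages of $C|u|$.

By \eqref{ends}, we may discard the scales $\tau\le K_0^{-2}$ and $\tau\ge N^{C_2}$. If $s_c<\frac12$, we may also discard $\tau>N^\eps$. Indeed, \eqref{disp} with $r=2/p$ then gives
\[
\cN_\tau(f^{p/2}1_I)\lesssim(\tau^{-s_c}\log^2N)^{p/2}.
\]
For the remaining $O(\log N)$ scales,
\begin{equation}\label{scales}
K_0\tau^{1-2s_c}\le N^\eps K_0^{\max\{1,4s_c-1\}} .
\end{equation}
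Define
\[
g_\tau(t)=
\begin{cases}
\sup_y\|f(t)\|^4_{L^{\frac{2d}{d-1}}(B(y,K_0\tau))},&d\ge4,\\[4pt]
\tau^{1/2}\|f(t)\|_4^4,&d=3.
\end{cases}
\]
If $d\ge4$, apply \eqref{loc} with $r=\frac{2d}{p(d-1)}$. If $d=3$, apply \eqref{disp} with $r=\frac4p$. In both cases $r>1$, and H\"older's inequality in time gives
\begin{equation}\label{count}
\cN_\tau(f^{p/2}1_I)\lesssim\Bigl(\tau^{-2s_c}\int_Ig_\tau\,dt\Bigr)^{p/4}
\end{equation}
for every interval $I$. By Lemma~\ref{mor}, \eqref{b2} and Minkowski's inequality,
\[
\int_\R g_\tau\,dt\lesssim K_0\tau\mu\log^4N .
\]
For $d=3$ we have also used $\tau^{1/2}\le K_0\tau$. Summing over the remaining scales and using \eqref{scales}, we find
\[
\int_\R\sum_\tau\tau^{-2s_c}g_\tau\,dt\lesssim N^{2\eps}\mu K_0^{\max\{1,4s_c-1\}}\lesssim N^{(1-s)\beta_2+5\eps}=N^{-\eps}J .
\]
Divide $\R$ into $O(J)$ intervals on each of which this integral is at most $N^{-\eps}$. By \eqref{count}, \eqref{ends} and Lemma~\ref{blocks}$(i)$, each $[f^{p/2}1_I]_\Omega$ is small. This proves (b). The proofs of Proposition~\ref{weighted} and Theorem~\ref{main} are complete. \qed

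\end{document}
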